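\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Mirror bodies almost invisible in all directions\\ and the spectra of light that allow them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfectly conducting body is lit by electromagnetic waves with frequencies in a compact set $K$. We prove that if $K$ has measure zero, then every body can be made invisible in all directions, with any prescribed accuracy, by cutting finitely many grooves in an arbitrarily small piece of its surface. If $K$ has positive measure, then a body of given size and volume cannot even have arbitrarily small resistance in one direction.
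\end{abstract}

\section{Introduction}

Take a body with mirror surface and send light at it. In geometrical optics light is a flow of billiard particles. In this model Aleksenko and Plakhov \cite{AP} found bodies that have zero resistance, and are even invisible, in one direction, and they asked whether more directions are possible. The ultimate goal, a mirror body invisible from every side, cannot be reached in the billiard model \cite{PR1}. For bodies of given size and volume it cannot even be approached \cite{P2}.

Here we put the same question for light waves. A mirror is now a perfect conductor, light is a solution of Maxwell's equations, and we fix the compact set $K\subset(0,\infty)$ of frequencies that are present in it. The answer depends only on whether $K$ has Lebesgue measure zero.

Our main result is that \emph{if $K$ has measure zero, then every body can be made invisible with any prescribed accuracy, in all directions and from all points outside a given neighborhood, for all polarizations and all frequencies in $K$}. No material is added. We cut finitely many grooves near one point of the surface, so the body keeps its topological type and almost all of its volume. In the same way \emph{every body can be made to look like any other body}. The set $K$ may be a single frequency, a finite set, or a Cantor set.

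The condition on $K$ is sharp. \emph{If $K$ has positive measure, then even the resistance in a single direction, integrated over $K$, is bounded below in terms of the size and the volume of the body.} The qualification about accuracy is also necessary, since the resistance to a wave is never exactly zero. None of these results is a statement about billiards: the grooves are much smaller than the wavelength.

Section 2 contains the definitions and section 3 reviews earlier work. The main theorems are stated in section 4, where the invisible bodies are constructed. Section 5 gives the lower bound for the resistance and some open questions.

\section{Notation and definitions}

A \emph{body} is the closure of a bounded connected Lipschitz domain in $\R^3$ with connected complement. For a frequency $k>0$ put $P=\curl\curl-k^2$. Let $B$ be a body or the empty set, and let $U\supset B$ be bounded and open. An \emph{incident field} is a solution $E^i\in L^2(U)$ of $PE^i=0$ in $U$. Its \emph{scattered field} is the outgoing field $E^s_B\in H_{\rm loc}(\curl,\R^3)$ such that
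\[
E^s_B=-E^i\ \text{ on } B,\qquad PE^s_B=0\ \text{ outside } B .
\]
Thus the total field vanishes on $B$, and its tangential trace on $\partial B$ is zero. The \emph{far field} is defined by $E^s_B(rv)=r^{-1}e^{ikr}E_\infty(v)+O(r^{-2})$ as $r\to\infty$, $v\in S^2$.

\medskip
\noindent{\bf Definition.}

{\bf D$_1$}. {\it Let $E^i=p\,e^{ikv_0\cdot x}$, where $v_0,p\in S^2$ and $p\perp v_0$. The {\rm resistance} of $B$ to this wave is}
\[
R(B,k;v_0,p)=\int_{S^2}(1-v_0\cdot v)\,|E_\infty(v)|^2\,dv .
\]

{\bf D$_2$}. {\it Let $C\subset U$ be a body or the empty set. We say that $B$ {\rm $\ve$-imitates $C$ on $K$ outside $U$} if
\[
|E^s_B(x)-E^s_C(x)|\le \frac{\ve}{1+|x|}\,\|E^i\|_{L^2(U)}
\]
for all $k\in K$, all incident fields $E^i$ and all $x\notin U$.}

{\bf D$_3$}. {\it The body $B$ is {\rm $\ve$-invisible on $K$ outside $U$} if it $\ve$-imitates the empty set.}
\medskip

Up to a constant factor, $R$ is the component along $v_0$ of the force of light pressure. Condition D$_3$ is much stronger than smallness of $R$. It covers all plane waves and all sources outside $U$, and near observers as well as distant ones.

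We use the following standard facts. For the first two see \cite{PWW,W}.

(F1) Let $\mathcal A_B\ge0$ be the self-adjoint operator $\curl\curl$ in $L^2(\R^3\setminus B)$ with zero tangential trace. For ${\rm Im}\,k>0$ put $\cG_B(k)=(\mathcal A_B-k^2)^{-1}$. If $J\in L^2$ has compact support, then $\cG_B(k)J$ extends continuously in $L^2_{\rm loc}$ to $k>0$. The limit is the unique outgoing field that vanishes on $B$ and solves $PE=J$ outside $B$.

(F2) Let $\Omega$ be a bounded Lipschitz domain, and let $q$ be a measurable function lying between two positive constants. The fields $E\in H_0(\curl,\Omega)$ with $\dv qE=0$ embed compactly in $L^2$. Hence $\curl\curl-q$ with zero tangential trace is a self-adjoint Fredholm operator in $L^2(\Omega)$.

(F3) A solution of $PE=0$ satisfies the Helmholtz equation. It is therefore real analytic, and its derivatives are locally bounded by its $L^2$ norm. This remains true up to a flat piece of a mirror, because the solution extends across that piece by reflection.

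We write $A\lesssim A'$ for an inequality up to a constant factor, and $(\cdot,\cdot)$ for the scalar product in $L^2$.

\section{Problems of invisibility}

We give a brief and selective review.

1. \emph{Billiards.} After \cite{AP}, Plakhov and Roshchina found bodies invisible in two directions \cite{PR1} and fractal bodies invisible in three \cite{PR2}. Plakhov \cite{P1} found plane sets invisible in finitely many directions, provided that the angles between them are commensurable with $\pi$. No body is invisible in all directions \cite{PR1}, and the visibility index of a body has a positive lower bound in terms of its size and volume \cite{P2}. Lakshtanov, Sleeman and Vainberg \cite{LSV} studied a polyhedron of zero resistance in a scalar wave of high frequency coming from the distinguished direction.

2. \emph{Cloaks for waves.} Transformation optics \cite{GLU,PSS,GKLU} hides a body from all directions by surrounding it with a singular anisotropic material. Active cloaks \cite{M,GMO} use sources that are adjusted to the incident field. Metal structures that reduce the scattering of particular waves are known in engineering \cite{TALS}. The closest rigorous result known to us that uses only reflecting walls is due to Chesnel, Heleine and Nazarov \cite{CHN}. They hide an obstacle in an acoustic waveguide, at one frequency and with one propagating mode, by attaching thin resonators.

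3. \emph{Limits on the bandwidth.} It is well understood that causality restricts passive cloaking over an interval of frequencies \cite{M,SGK,MA,CM}. Our Theorem \ref{t3} belongs to this line of work, and like \cite{SGK,CM} it rests on Herglotz functions. We need it for arbitrary sets of positive measure. The main new point is Theorem \ref{t2}, which shows that there is no other obstruction, even for a body made of nothing but a perfect conductor.

4. \emph{Sources of the method.} Cancelling a field by a small remote source, through Runge approximation, is the idea of active exterior cloaking \cite{GMO}. That a finely structured conductor acts as a resonant impedance surface is familiar in physics \cite{PMG}; for rigorous homogenization of resonant conductors see \cite{BS}. Arbitrary responses of idealized networks at one frequency are realized in \cite{MS}. Our Lemma \ref{lint} is a relative of the Rudin--Carleson interpolation theorem \cite{Ru,Ca}.

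\section{Bodies almost invisible in all directions}

Fix a nonempty compact set $K\subset(0,\infty)$.

\begin{theor}\label{t1}
The following conditions are equivalent.

(a) $K$ has Lebesgue measure zero.

(b) For every body $B$, every bounded open $U\supset B$ and every $\ve>0$ there is a body $B'\subset B$ with $\Vol(B\setminus B')<\ve$ that is $\ve$-invisible on $K$ outside $U$.

(c) For some $v_0$ and $p$ there are bodies $B_n$ in a fixed ball such that $\inf_n\Vol B_n>0$ and $\sup_{k\in K}R(B_n,k;v_0,p)\to0$.
\end{theor}

Clearly (b) implies (c). That (c) implies (a) follows from Theorem \ref{t3} in section 5. That (a) implies (b) is the case $C=\emptyset$ of the next theorem, applied to the component of $U$ containing $B$.

\begin{theor}\label{t2}
Let $K$ have measure zero. Let $B$ be a body, $C$ a body or the empty set, and $U\supset B\cup C$ a bounded connected open set. For every $x_0\in\partial B$ and $\ve>0$ there is a body $B'\subset B$ that $\ve$-imitates $C$ on $K$ outside $U$. It is homeomorphic to $B$ and coincides with $B$ outside the ball of radius $\ve$ about $x_0$.
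\end{theor}

The proof goes as follows. We first pass to a closed cavity, where all operators are real and symmetric. There the difference between $C$ and $B$ can be reproduced by finitely many currents on one short arc of $\partial B$. These currents can be generated by an impedance boundary condition on a narrow strip along the arc. The required impedance depends on $k$ in a way that we do not control. Since $K$ has measure zero, any such dependence can be approximated by a finite collection of resonators. Finally, the resonators are realized as grooves.

\subsection{Reduction to a cavity}

Choose a connected open set $U_0$ with $B\cup C\subset U_0\Subset U$. Near $x_0$ the body $B$ lies below a Lipschitz graph. By lowering the graph slightly we create a flat spot, and we keep the name $B$ for the new body. So we may assume that there is an open ball $\cN\subset U_0$, centered at the origin and lying within distance $\ve$ of $x_0$, such that
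\[
B\cap\cN=\{x_3\ge0\}\cap\cN .
\]
The surface $\partial B$ is connected and has a collar, so $U_0\setminus B$ is connected. Put $O=U\setminus\overline{U_0}$ and $\cH=L^2(O;\R^3)$.

Take open balls $Q'$, $Q$ with $U\Subset Q'\Subset Q$, and put $q=k^2-\theta\,1_{Q\setminus Q'}$ with $0<\theta<k^2/2$. Let $V(B)$ be the space of fields in $H(\curl,\R^3)$ that vanish on $B$ and outside $Q$, and let
\[
a(E,\Psi)=\int(\curl E\cdot\curl\Psi-qE\cdot\Psi)\,dx .
\]
A subscript on $a$ restricts the domain of integration. The \emph{cavity problem} for $B$ is to find $E\in V(B)$ with $a(E,\Psi)=(J,\Psi)$ for all $\Psi\in V(B)$. When it is uniquely solvable we write $E=G_BJ$.

The parameter $\theta$ serves to avoid resonances. Fix $k_0\in K$. For $\theta=0$ the kernel of the cavity problem is finite-dimensional by (F2). By analyticity, no nonzero element of the kernel vanishes on $Q\setminus Q'$. First order perturbation theory then shows that, for small $\theta>0$, the problems for $B$ and for $C$ are uniquely solvable at $k_0$, and hence near $k_0$. Since $K$ contains no interval, every open cover of $K$ has a refinement by finitely many disjoint compact sets. We can therefore fix a locally constant function $\theta(k)$ on $K$ for which $G_B$ and $G_C$ exist. They depend continuously on $k\in K$. All estimates in this section are uniform in $k\in K$.

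\begin{predl}\label{pcav}
For every $\eta>0$ there is a body $B'\subset B$, homeomorphic to $B$ and equal to $B$ outside $\cN$, such that $G_{B'}$ exists and $\|G_{B'}-G_C\|_{\cH\to\cH}<\eta$ for all $k\in K$.
\end{predl}

\begin{proof}[Derivation of Theorem \ref{t2}]
Extend the operators to complex fields by linearity. Choose $\chi,\chi_1\in C_c^\infty(U)$ with $\chi=1$ near $\overline{U_0}$ and $\chi_1=1$ near $\supp\chi$. Put $\Sigma=\supp\nabla\chi_1\subset O$. Given $E^i$ and a source $J\in L^2(\Sigma)$, define in $U$
\[
E=E^i+E^s_C+\cG_CJ,\qquad j=[P,\chi]E,\qquad \widetilde E=(1-\chi)E+\chi_1G_{B'}j .
\]
Here $E^s_C=\cG_CP(\chi E^i)-\chi E^i$. The field $j$ is supported in $O$, and $\|j\|\lesssim\|E^i\|+\|J\|$ by (F1) and (F3). The field $\widetilde E$ vanishes on $B'$, and in $U\setminus B'$
\[
P\widetilde E=J+[P,\chi_1]G_{B'}j .
\]
We have $G_Cj=\chi E$, which vanishes near $\Sigma$. So near $\Sigma$ the field $G_{B'}j=(G_{B'}-G_C)j$ is a solution of the homogeneous equation, with norm at most $\eta\|j\|$. Therefore
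\[
\|[P,\chi_1]G_{B'}j\|\lesssim\eta\,(\|E^i\|+\|J\|),
\]
with a constant independent of $B'$. For small $\eta$ a Neumann series gives $J$ with $P\widetilde E=0$ and $\|J\|\lesssim\eta\|E^i\|$.

Outside $\supp\chi_1$ the field $\widetilde E-E^i$ equals the outgoing field $E^s_C+\cG_CJ$. By uniqueness it is the scattered field of $B'$. Finally, $|\cG_CJ(x)|\lesssim\|J\|/(1+|x|)$ for $x\notin U$. It remains to take $\eta$ small.
\end{proof}

The rest of the section proves Proposition \ref{pcav}. All fields are now real.

\subsection{Currents on an arc}

Let $k_-=\min K$ and $k_+=\max K$. Fix a smooth, nowhere analytic function $Y$ with $Y(0)=0$ and $|Y'|\le1$. Let $\gamma(s)$ be the arclength parametrization of the curve $(x_1,Y(x_1),0)$ with $\gamma(0)=0$. Introduce coordinates $(s,z,t)$ by
\[
x=\gamma(s)+ze_2+te_3 ,
\]
so that $B$ is given by $t\ge0$. Fix $\ell>0$ so small that the box $|s|,|t|\le\ell$, $|z|\le3\ell$ lies in $\frac12\cN$ and
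\begin{equation}\label{ell}
\pi^2/(4\ell^2)>k_+^2+1 .
\end{equation}

We need one auxiliary eigenvalue problem. For $\beta\ge0$ consider
\begin{equation}\label{sl}
-(e^{-2\beta t}\tau')'=\mu\,e^{-2\beta t}\tau\quad\text{on }(0,\ell),\qquad\tau'(0)=\tau(\ell)=0 .
\end{equation}
Let $\mu(\beta)$ be its first eigenvalue and $\tau_\beta$ the first eigenfunction, with $\tau_\beta(0)=1$. Then $\tau_\beta'<0$ on $(0,\ell]$. The function $\mu$ is continuous and $\mu(0)=\pi^2/(4\ell^2)$. A test function equal to $1$ on $(0,\ell/2)$ shows that $\mu(\beta)\to0$ as $\beta\to\infty$. With the condition $\tau(0)=0$ in place of $\tau'(0)=0$, the first eigenvalue is $\beta^2+\pi^2/\ell^2$. Hence the second eigenvalue of (\ref{sl}) is at least $\pi^2/\ell^2$.

Put $\lambda_0=k_-^2/2$, choose $\beta_0$ with $\mu(\beta_0)=\lambda_0$, and set $f_0(s)=\tau_{\beta_0}(|s|)$. The currents will belong to a space
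\[
\cF=\R f_0\oplus\cF_0\subset L^2(-\ell,\ell),\qquad\cF_0\subset C_c^\infty(0,\ell),\quad\dim\cF_0<\infty .
\]
The elements of $\cF$ vanish at $\pm\ell$ and have Lipschitz derivatives. Define $\Phi=\Phi(k):\cH\to\cF$ by
\begin{equation}\label{Phi}
(\Phi J,f)=\int_{-\ell}^{\ell}f(s)\,(\curl G_BJ)(\gamma(s))\cdot\gamma'(s)\,ds,\qquad f\in\cF,
\end{equation}
with boundary values taken from $t<0$. By (F3), $\Phi$ is bounded and continuous in $k$.

\begin{lemma}\label{larc}
For every $\eta>0$ there are a space $\cF_0$ and a locally constant family $S(k)$, $k\in K$, of invertible symmetric operators on $\cF$ such that
\[
\|G_B+\Phi^*S\Phi-G_C\|_{\cH\to\cH}<\eta .
\]
\end{lemma}

\begin{proof}
Let $h_1,h_2$ be analytic functions on the disc $\partial B\cap\cN$ with $h_1+Y'h_2=0$ on the arc $\gamma((0,\ell))$. If $h_2\ne0$ at a point of the arc, then near this point $Y$ solves an analytic differential equation, which is impossible. So $h_1=h_2=0$ on the arc. Differentiating along the arc gives $\partial_1h_i+Y'\partial_2h_i=0$. By induction all derivatives of $h_1,h_2$ vanish on the arc, and so $h_1\equiv h_2\equiv0$.

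Fix $k$. For $f\in C_c^\infty(0,\ell)$ write the right side of (\ref{Phi}) as $(J,\phi_f)$ with $\phi_f\in\cH$. Suppose that $J$ is orthogonal to all the $\phi_f$, and let $E=G_BJ$. By the previous paragraph the tangential components of $\curl E$ vanish on $\partial B\cap\cN$. Then $PE=0$ in the whole of $\cN$. Since $E=0$ on half of $\cN$, analyticity gives $E=0$ in $\cN$, and then in the connected set $U_0\setminus B$. Thus $E$ vanishes near $B\cup C$, and so $E=G_CJ$.

The operator $\Delta=G_C-G_B$ on $\cH$ is symmetric. It is compact, because $\Delta J$ solves the homogeneous equation near $\overline O$. We have just shown that it vanishes on the orthogonal complement of the $\phi_f$. Hence its eigenvectors with nonzero eigenvalues are limits of vectors $\phi_f$, and $\Delta$ is a norm limit of finite sums $\sum\pm\,\phi_f\otimes\phi_f$.

A sum with error less than $\eta$ at $k$ keeps this property at nearby frequencies, with the same functions $f$. Divide $K$ into finitely many disjoint compact sets, each served by one sum, and let $\cF_0$ be spanned by all the functions used. Each sum has the form $\Phi^*S\Phi$. A small perturbation makes $S$ invertible.
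\end{proof}

\subsection{An impedance strip}

Let $D=(-\ell,\ell)\times(0,\ell)$ be a rectangle in the $(s,t)$ plane. Let $H_D$ be the space of functions in $H^1(D)$ that vanish on the sides $s=\pm\ell$ and $t=\ell$; we extend them by zero across these sides. For $0<w<\ell$ and $v\in L^2((0,w);H_D)$, where $z\in(0,w)$ is the outer variable, let $\tr v$ be the trace at $t=0$. Let $\cT$ be the space of these traces, with the quotient norm.

We identify vector fields with 1-forms. Extend $v$ evenly in $t$ and by zero in $z$. The field $v\,dz$ then belongs to $H(\curl,\R^3)$, because $d(v\,dz)$ contains no derivative in $z$. Put $\Omega=Q\setminus B$. There is a unique field $Wv$ on $\Omega$ such that
\[
Wv-v\,dz\in V(B),\qquad a_\Omega(Wv,\Psi)=0\quad\text{for all }\Psi\in V(B);
\]
here the first field is extended by zero outside $\Omega$. It depends only on $\tr v$. So $W$ is a bounded operator on $\cT$, and
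\[
\langle Mv,\tilde v\rangle=a_\Omega(Wv,W\tilde v),\qquad\langle W^*J,v\rangle=(J,Wv)
\]
define bounded operators $M:\cT\to\cT^*$ and $W^*:\cH\to\cT^*$. They are continuous in $k$.

An \emph{impedance} is a bounded operator $Z(k):\cT^*\to\cT$ that depends continuously on $k\in K$. We call it \emph{regular} if $1+ZM$ is invertible for all $k\in K$, and then put
\begin{equation}\label{GZ}
G_Z=G_B+W(1+ZM)^{-1}ZW^* .
\end{equation}
For fixed $w$ the regular impedances form an open set in the uniform norm, and $G_Z$ depends continuously on $Z$.

For $f\in\cF$ let $f\otimes f$ denote the impedance that takes $\varphi\in\cT^*$ to $\langle\varphi(\cdot,z),f\rangle f(s)$. By linearity every symmetric operator on $\cF$ defines an impedance, which acts separately for each $z$.

\begin{lemma}\label{lstrip}
Let $\cF$ and $S$ be as in Lemma \ref{larc}. For each small $w$ there is a regular impedance $Z_w$, given by a continuous family of symmetric operators on $\cF$, such that $\|G_{Z_w}-G_B-\Phi^*S\Phi\|_{\cH\to\cH}\to0$ as $w\to0$.
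\end{lemma}

\begin{proof}
Define $T:L^2((0,1);\cF)\to\cT$ by $(Tc)(s,z)=w^{-1}c(z/w)(s)$. Let $\Pi$ be the orthogonal projection of $L^2((0,1);\cF)$ onto the constants, which we identify with $\cF$.

Green's formula gives
\[
(J,Wv)=\iint v(s,z)\,(\curl G_BJ)(\gamma(s)+ze_2)\cdot\gamma'(s)\,ds\,dz .
\]
Hence, by (F3),
\begin{equation}\label{TW}
T^*W^*=\Phi+O(w).
\end{equation}

Next we find the singular part of $T^*MT$. Let $v=Tc$ and $g(x)=\cos(k|x|)/(4\pi|x|)$, and consider the single layer potential
\[
A(x)=\iint g(x-\gamma(s)-ze_2)\,v(s,z)\,\gamma'(s)\,ds\,dz .
\]
Its divergence is the same integral with $v\gamma'$ replaced by $\partial_sv$. In $t<0$ the field $E^0=2\curl A$ solves $PE^0=0$, and $\curl E^0=2(\nabla\dv A+k^2A)$ is locally square integrable. By the jump relation, the tangential trace of $E^0$ on the plane $t=0$ is $v\,dz$.

Take $\chi_0\in C_c^\infty(\cN)$ equal to $1$ on $\frac34\cN$. Then
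\[
Wv=\chi_0E^0-G_B[P,\chi_0]E^0 .
\]
The source $[P,\chi_0]E^0$ is supported at a fixed distance from the strip and is $O(\|c\|)$, uniformly in $w$. So near the strip the second term and its derivatives are $O(\|c\|)$. Let $\tilde v=T\tilde c$. By Green's formula $\langle Mv,\tilde v\rangle=-\iint\tilde v\,\curl Wv\cdot\gamma'\,ds\,dz$. Integrating by parts in $s$, we obtain
\begin{multline*}
\langle Mv,\tilde v\rangle=2\int g\bigl(\gamma(s)-\gamma(\tilde s)+(z-\tilde z)e_2\bigr)\\
\times\bigl[\partial_sv\,\partial_{\tilde s}\tilde v-k^2\gamma'(s)\cdot\gamma'(\tilde s)\,v\tilde v\bigr]\,ds\,dz\,d\tilde s\,d\tilde z+O(\|c\|\,\|\tilde c\|).
\end{multline*}
These identities hold first for smooth compactly supported densities, and extend to $L^2((0,w);H^1_0(-\ell,\ell))$ by continuity.

The distance $|\gamma(s)-\gamma(\tilde s)+\zeta e_2|$ is comparable to $|s-\tilde s|+|\zeta|$, and it equals $|s-\tilde s|+O(|\zeta|+|s-\tilde s|^2)$. Therefore, for Lipschitz functions $\varphi,\tilde\varphi$ on $[-\ell,\ell]$,
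\[
\iint g(\gamma(s)-\gamma(\tilde s)+\zeta e_2)\,\varphi(s)\tilde\varphi(\tilde s)\,ds\,d\tilde s=\frac1{2\pi}\log\frac1{|\zeta|}\int\varphi\tilde\varphi\,ds+O(1).
\]
In our case $\zeta=w(\sigma-\tilde\sigma)$ with $\sigma,\tilde\sigma\in(0,1)$, and the kernel $\log|\sigma-\tilde\sigma|$ is bounded on $L^2(0,1)$. With $\Lambda=\log(1/w)$ we get, in operator norm,
\begin{equation}\label{TMT}
T^*MT=\Lambda\,\kappa\,\Pi+O(1),\qquad(\kappa f,f)=\frac1\pi\int_{-\ell}^\ell(f'^2-k^2f^2)\,ds .
\end{equation}
By (\ref{ell}), the operator $\kappa$ on $\cF$ is positive definite.

Put $X=S^{-1}-\Pi T^*MT\Pi$. This is a symmetric operator on $\cF$, continuous in $k$. It equals $-\Lambda\kappa+O(1)$, so it is invertible for small $w$. Let it act pointwise on $L^2((0,1);\cF)$. With respect to the decomposition into constants and functions of mean zero, (\ref{TMT}) gives
\[
X+T^*MT=\begin{pmatrix}S^{-1}&O(1)\\ O(1)&-\Lambda\kappa+O(1)\end{pmatrix}.
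\]
This operator is invertible for small $w$, and its inverse tends to $S\Pi$. Set $Z_w=TX^{-1}T^*$, which is the impedance defined by $w^{-1}X^{-1}$. It is regular, and
\[
G_{Z_w}=G_B+WT(X+T^*MT)^{-1}T^*W^* .
\]
The lemma now follows from (\ref{TW}).
\end{proof}

\subsection{Resonators}

From now on $w$ is fixed. For a positive Lipschitz weight $m$ on $\overline D$, define $L_m=L_m(k):H_D\to H_D^*$ by
\[
\langle L_mu,\psi\rangle=\int_Dm\,(\nabla u\cdot\nabla\psi-k^2u\psi)\,ds\,dt .
\]
The values of $k^2$ for which $L_m$ has a kernel will be called the eigenvalues of $m$. If none of them lies in $K^2=\{k^2:k\in K\}$, then $Z_m=\tr L_m^{-1}\tr^*$, applied for each $z$, is an impedance. We shall see that it is the impedance of a family of thin grooves with thickness proportional to $1/m$. Put $I=[\frac34k_-^2,\;k_+^2+1]$.

\begin{lemma}\label{lres}
There are $f_1,\dots,f_r\in\cF$ such that the operators $f_i\otimes f_i$ form a basis of the symmetric operators on $\cF$, and the following holds. For each $i$ and each $\lambda\in I\setminus K^2$ there are a weight $m$ with no eigenvalue in $K^2$ and a number $\nu$ such that
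\[
Z_m(k)=\frac{\nu}{\lambda-k^2}\,f_i\otimes f_i+O(1).
\]
The remainder is bounded uniformly in $\lambda$, and $m$ and $\nu$ lie between positive constants independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $f\in f_0+\cF_0$ be close to $f_0$. Then $f>0$ on $(-\ell,\ell)$, $f'<0$ on $(0,\ell]$, and $f=f_0$ near $[-\ell,0]$. Define $m_f=e^{-2\beta_0|s|}$ for $s\le0$, and continue it to $s>0$ by the equation
\[
m_f'/m_f=-(f''+\lambda_0f)/f' .
\]
The right side equals $-2\beta_0$ near $s=0$. We have $-(m_ff')'=\lambda_0m_ff$, so $f$ is the first Dirichlet eigenfunction for the weight $m_f$ on $(-\ell,\ell)$.

For $f=f_0$ the second eigenvalue is at least $\pi^2/\ell^2$, as one sees by imposing a zero at $s=0$. Since $m_f\to e^{-2\beta_0|s|}$ uniformly as $f\to f_0$, the second eigenvalue is at least $\pi^2/(2\ell^2)$ for all $f$ in a neighborhood of $f_0$ in $f_0+\cF_0$. A quadratic form on $\cF$ that vanishes on this neighborhood is zero. So we can choose $f_1,\dots,f_r$ in the neighborhood.

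Given $i$ and $\lambda$, choose $\beta$ with $\mu(\beta)=\lambda-\lambda_0$. This is possible by (\ref{ell}), and $\beta$ stays in a bounded set. Put $m=m_{f_i}(s)e^{-2\beta t}$. By separation of variables the first eigenvalue of $m$ is $\lambda$, with eigenfunction $f_i(s)\tau_\beta(t)$. All other eigenvalues are at least $\pi^2/(2\ell^2)>2k_+^2$. On the orthogonal complement of the first eigenfunction we therefore have $\langle L_mu,u\rangle\ge\frac12\int m|\nabla u|^2$. This gives the formula, with $1/\nu=\int_Dmf_i^2\tau_\beta^2$.
\end{proof}

The next lemma is the place where the measure of $K$ matters.

\begin{lemma}\label{lint}
Let $y$ be a continuous real function on $K$, and let $\eta>0$. There are finitely many $\lambda_j\in I\setminus K^2$ and $\alpha_j>0$ such that
\[
\sum_j\alpha_j\le\eta,\qquad\Bigl|\,\sum_j\frac{\alpha_j}{\lambda_j-k^2}-y(k)\Bigr|<\eta\quad\text{on }K .
\]
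\end{lemma}

\begin{proof}
For a real measure $\sigma$ on $K^2$ put $h_\sigma(\lambda)=\int(\lambda-x)^{-1}d\sigma(x)$. The sums with $\sum\alpha_j\le\eta$ form a convex subset of $C(K)$. If this subset is not dense, the Hahn--Banach theorem gives $\sigma\ne0$ such that $h_\sigma$ is bounded above on $I\setminus K^2$, and hence on $\R\setminus K^2$. We show that this is impossible.

For $\sigma\ge0$ we have Boole's identity
\[
|\{h_\sigma>b\}|=|\{h_\sigma<-b\}|=\|\sigma\|/b,\qquad b>0 .
\]
Indeed, $\arg(b-h_\sigma)$ is a bounded harmonic function in the upper half-plane. Since $K^2$ is null, its boundary values are almost everywhere $\pi$ times the indicator of $\{h_\sigma>b\}$. Comparison with the Poisson integral at $i\infty$ gives the first formula, and the second follows by symmetry.

Now write $\sigma=\sigma_1-\sigma_2+\sigma_3$, where $\sigma_1,\sigma_2\ge0$ have disjoint compact supports and $12\|\sigma_3\|<\|\sigma_1\|+\|\sigma_2\|$. For large $b$ the sets $\{h_{\sigma_1}>3b\}$ and $\{h_{\sigma_2}<-3b\}$ lie close to the respective supports. So they are disjoint, and $h_{\sigma_1}-h_{\sigma_2}>2b$ on both. Their total measure is $(\|\sigma_1\|+\|\sigma_2\|)/(3b)$. On the other hand, Boole's identity gives $|\{|h_{\sigma_3}|>b\}|\le4\|\sigma_3\|/b$. Hence $h_\sigma>b$ on a set of positive measure, for every large $b$.
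\end{proof}

Write $Z_w(k)=\sum_iy_i(k)\,f_i\otimes f_i$, where the $y_i$ are continuous. Apply Lemma \ref{lint} to each $y_i$. For each resulting term take the weight $m_j$ and the number $\nu_j$ from Lemma \ref{lres}, and put $\delta_j=\alpha_j/\nu_j$. We obtain impedances
\begin{equation}\label{Z}
Z=\sum_j\delta_jZ_{m_j}
\end{equation}
that are arbitrarily close to $Z_w$, uniformly on $K$. Indeed, the remainders in Lemma \ref{lres} contribute only $O(\sum\alpha_j)$. We can also make $\sum\delta_j$ arbitrarily small. So we may assume that $Z$ is regular, that $G_Z$ is as close to $G_{Z_w}$ as we wish, and that
\begin{equation}\label{fit}
\sum_j\delta_j\max h_j<1,\qquad\text{where } h_j=\rho/m_j,\quad\rho=\sqrt{1+Y'^2}.
\end{equation}

\subsection{The grooves}

Fix such a $Z$. Divide $(0,w)$ into $n$ equal cells. For each cell $i$ and each index $j$ in (\ref{Z}), remove from $B$ the groove
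\[
|s|<\ell,\qquad0\le t<\ell,\qquad0<z-z_{ij}<\frac wn\,\delta_jh_j(s,t).
\]
We say that it has type $j$. By (\ref{fit}) the numbers $z_{ij}$ can be chosen so that the closed ranges of $z$ on the grooves are disjoint and lie in the corresponding cells. Call the result $B_n$. Each groove is a curved box that meets $\partial B$ in one face. So for large $n$ the set $B_n$ is a body homeomorphic to $B$.

Together with Lemmas \ref{larc} and \ref{lstrip} and the choice of $Z$, the following lemma completes the proof of Proposition \ref{pcav}.

\begin{lemma}\label{lhom}
For large $n$ the operator $G_{B_n}$ exists for all $k\in K$, and $\|G_{B_n}-G_Z\|_{\cH\to\cH}\to0$ uniformly on $K$.
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, $k_n\to k$ in $K$, $J_n\rightharpoonup J$ in $\cH$, and $E_n\in V(B_n)$ is a solution of the cavity problem for $B_n$ with data $k_n,J_n$. Suppose also that $E_n$ is bounded in $H(\curl)$. We prove two claims.

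(i) $E_n\rightharpoonup G_Z(k)J$ in $\Omega$.

(ii) If $\|J_n\|\to0$, then $\|E_n\|_{H(\curl)}\to0$.

\noindent We pass to further subsequences freely. Let $E$ be the weak limit of $E_n$.

\smallskip
\emph{Step 1. The field in the grooves.} Let $E^j=E^j_s\,ds+E^j_z\,dz+E^j_t\,dt$ be the part of $E_n$ in the grooves of type $j$, extended by zero to $t>0$. Like the part of $E_n$ in any single groove, it belongs to $H(\curl,\{t>0\})$. Write $E^j_{sz}=\partial_sE^j_z-\partial_zE^j_s$, and similarly for the other components of $dE^j$.

Let $u^n_j$ be obtained from $E^j_z$ by averaging in $z$ over each cell. Then $\partial_su^n_j$ and $\partial_tu^n_j$ are the cell averages of $E^j_{sz}$ and $E^j_{tz}$. So $u^n_j$ is bounded in $L^2((0,w);H_D)$. Let $u_j$ be its weak limit.

Below, $c_n(z)$ denotes any bounded sequence in $L^2(0,w)$ of functions that are constant on the cells. For every $\varphi\in L^2(D)$,
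\begin{equation}\label{tang}
\int c_n\varphi E^j_s\to0,\qquad\int c_n\varphi E^j_t\to0,\qquad\int c_n\varphi E^j_{ts}\to0,
\end{equation}
where the integrals are taken in $ds\,dz\,dt$. It is enough to check this for $\varphi\in C_c^\infty(D)$. In one groove, integration by parts gives
\[
\int\varphi E^j_s=\int(z-z_{ij})\,(\partial_s\varphi\,E^j_z+\varphi E^j_{sz}),
\]
and $|z-z_{ij}|\le w/n$. Summing over the grooves proves the first relation. The second is proved in the same way. The third reduces to the first two by integration by parts in $s$ and $t$. In particular,
\begin{equation}\label{inB}
E=\sum_ju_j\,dz\quad\text{in }B .
\end{equation}

\emph{Step 2. Test fields.} Let $\vartheta(x)=\min(\max(x,0),1)$ and $t_\pm=\max(\pm t,0)$. Put
\[
\Theta_{ij}=\vartheta\Bigl(\frac{z-z_{ij}}{r_j}\Bigr),\qquad r_j=\frac wn\,\delta_jh_j(s,t_+)+t_- .
\]
Fix $j$ and $\psi\in H_D$. Let $c_n\rightharpoonup c$, and let $c_{ni}$ be the value of $c_n$ on cell $i$. The field
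\[
\Psi_n=\psi(s,|t|)\,\frac wn\sum_ic_{ni}\,d\Theta_{ij}
\]
belongs to $V(B_n)$, and $d\Psi_n$ is obtained by replacing the factor $\psi$ with $d\psi\,\wedge$.

First let $t<0$. For fixed $(s,t)$ the map $c_n\mapsto\frac wn\sum_ic_{ni}\nabla\Theta_{ij}$ is an integral operator in $z$. Since $r_j\gtrsim1/n$, its kernel is $O(1/r_j)$ and is supported in $|z-z'|\lesssim r_j$. So it is bounded in $L^2$, uniformly in $n$, $s$ and $t$. For fixed $(s,t)$ the kernels converge, boundedly and almost everywhere, to $\nabla[\vartheta((z-z')/|t|)]$. Hence the operators converge in Hilbert--Schmidt norm, and their values on $c_n$ converge strongly. By dominated convergence in $(s,t)$, the fields $\Psi_n$ converge \emph{strongly} in $H(\curl,\Omega)$. The limit is zero if $c=0$.

Now let $t>0$. There $\Psi_n$ is supported in the grooves of type $j$, where $\frac wn\,d\Theta_{ij}=dz/(\delta_jh_j)+O(1/n)$. It follows that $\Psi_n$ is bounded in $H(\curl,\R^3)$, and that its weak limit $\Psi$ equals $c\psi\,dz$ in $B$.

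In our coordinates $dx=\rho^{-1}ds\,dz\,dt$, $|dz|=|ds\wedge dz|=\rho$, and $ds\cdot dz=-\rho Y'$; the unit form $dt$ is orthogonal to $ds$ and $dz$. Using $\rho/h_j=m_j$, we find
\begin{align*}
a_B(E_n,\Psi_n)={}&\frac1{\delta_j}\int c_nm_j\bigl(\partial_s\psi\,E^j_{sz}+\partial_t\psi\,E^j_{tz}-k_n^2\psi E^j_z\bigr)\\
&-\frac1{\delta_j}\int c_n\frac{Y'}{h_j}\bigl(\partial_t\psi\,E^j_{ts}-k_n^2\psi E^j_s\bigr)+O(1/n).
\end{align*}
The second integral tends to zero by (\ref{tang}). Since $J_n$ vanishes on the support of $\Psi_n$, the equation for $E_n$ gives
\begin{equation}\label{key}
a_\Omega(E_n,\Psi_n)+\frac1{\delta_j}\int_0^wc_n\,\langle L_{m_j}(k_n)u^n_j,\psi\rangle\,dz\longrightarrow0 .
\end{equation}

\emph{Step 3. Proof of (i).} Since $V(B)\subset V(B_n)$, we have $a_\Omega(E,\cdot)=(J,\cdot)$ on $V(B)$. Together with (\ref{inB}) this gives
\[
E=G_BJ+Wu\quad\text{in }\Omega,\qquad u=\sum_j\tr u_j .
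\]
In $\Omega$ the field $\Psi$ differs from $W(c\psi)$ by an element of $V(B)$, and $(J,\Psi)=0$. Hence $a_\Omega(E,\Psi)=\langle Mu-W^*J,\tr c\psi\rangle$. The products $c\psi$ span a dense subspace of $L^2((0,w);H_D)$. So the limit of (\ref{key}) reads
\[
u_j=\delta_jL_{m_j}^{-1}\tr^*(W^*J-Mu).
\]
Taking traces and summing over $j$, we get $(1+ZM)u=ZW^*J$. By (\ref{GZ}) this proves (i). If $J=0$, we also get $u_j=0$ for all $j$, and $E=0$.

\smallskip
\emph{Step 4. Proof of (ii).} Let $\|J_n\|\to0$. Let $\psi$ be an eigenfunction of $m_j$ with eigenvalue $\lambda$, and take $c_n=\int_Dm_ju^n_j\psi\,ds\,dt$. Then $c_n\rightharpoonup0$ by Step 3, so the first term in (\ref{key}) tends to zero by Step 2. The second term equals $(\lambda-k_n^2)\|c_n\|^2/\delta_j$. Since $\lambda\notin K^2$, we get $\|c_n\|\to0$. The tail of the eigenfunction expansion of $u^n_j$ is uniformly small in $L^2$, by the bound in $L^2((0,w);H_D)$. Hence $u^n_j\to0$ strongly in $L^2$.

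Next we show that $E_n$ is almost a gradient. In the groove $(i,j)$ put
\[
\xi_n=\int_{z_{ij}}^zE^j_z\,dz'-\frac wn\,u^n_j\,\Theta_{ij},
\]
and put $\xi_n=0$ elsewhere in $t>0$. On the whole cell, the same formula, with $E^j$ replaced by its part in that groove, gives zero outside the groove. So $\xi_n\in H^1(\{t>0\})$. In the groove,
\[
E_n-d\xi_n=\frac wn\bigl(u^n_j\,d\Theta_{ij}+\Theta_{ij}\,du^n_j\bigr)-\Bigl(\int_{z_{ij}}^zE^j_{sz}\,dz'\Bigr)ds-\Bigl(\int_{z_{ij}}^zE^j_{tz}\,dz'\Bigr)dt .
\]
Therefore
\[
\|E_n-d\xi_n\|_{L^2(B)}\lesssim\sum_j\|u^n_j\|_{L^2}+1/n\longrightarrow0 .
\]
Also $\|\xi_n\|_{L^2}=O(1/n)$. Extend $\xi_n$ evenly to $t<0$. Then $d\xi_n\in V(B_n)$ and $d\xi_n\rightharpoonup0$.

In the ball $Q$ write $E_n-d\xi_n=A_n+d\varphi_n$ with $\varphi_n\in H^1_0(Q)$ and $\dv A_n=0$. By (F2), $A_n\to0$ in $L^2(Q)$. Hence $d\varphi_n\to0$ in $L^2(B)$. Apply the Poincar\'e inequality and an extension operator for the fixed body $B$. They give $\tilde\varphi_n\to0$ in $H^1_0(Q)$ such that $\varphi_n-\tilde\varphi_n$ is constant on $B$. Thus $F_n=d(\xi_n+\varphi_n-\tilde\varphi_n)$ is a gradient in $V(B_n)$, and $E_n-F_n\to0$ in $L^2(Q)$.

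Testing the equation with $F_n$ gives $\int qE_n\cdot F_n\to0$, so $\int q|E_n|^2\to0$. Testing with $E_n$ then gives $\|\curl E_n\|\to0$. This proves (ii).

\smallskip
\emph{Step 5. Conclusion.} By (ii), for large $n$ every solution of the cavity problem for $B_n$ with $J\in\cH$ satisfies $\|E\|_{H(\curl)}\lesssim\|J\|$, uniformly in $n$ and $k$. In particular the kernel is trivial, so $G_{B_n}$ exists by (F2).

Let $k_n\to k$ and $J_n\rightharpoonup J$. By (i), $(G_{B_n}(k_n)-G_Z(k_n))J_n\rightharpoonup0$ in $\Omega$. This difference solves the homogeneous equation near $\overline O$, so by (F3) it tends to zero strongly in $\cH$. Since the sequences are arbitrary, the convergence holds in operator norm, uniformly on $K$.
\end{proof}

\noindent{\bf Remark.} {\it The proof works without change if $C\subset U$ depends on $k\in K$ in a locally constant way. So one body can be almost invisible at some frequencies and imitate different prescribed bodies at others.}

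\section{Spectra of positive measure}

We first note that the resistance is never exactly zero.

\begin{predl}
$R(B,k;v_0,p)>0$ for every body $B$ and all $k$, $v_0$, $p$.
\end{predl}

\begin{proof}
If $R=0$ then $E_\infty=0$, and $E^s_B=0$ outside $B$ by Rellich's lemma. Then $1_BE^i\in H(\curl,\R^3)$, which forces $\nabla1_B\times p=0$. So $1_B$ is invariant under translations orthogonal to $p$. This is impossible for a body.
\end{proof}

On a set of frequencies of positive measure there is a bound that does not depend on the shape of the body.

\begin{theor}\label{t3}
Let $K$ have positive measure and let $r>0$. There are $c,N>0$, depending only on $K$ and $r$, such that
\[
\int_KR(B,k;v_0,p)\,dk\ \ge\ c\,(\Vol B)^N
\]
for every body $B$ in the ball $|x|\le r$ and all $v_0$, $p$.
\end{theor}

\begin{proof}
The constants below depend only on $K$ and $r$. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ near the ball. Let $E^i=p\,e^{ikv_0\cdot x}$, and let $E'=p'e^{ikv\cdot x}$ be a second plane wave. Put $f_k=P(\chi E^i)$ and $g_k=P(\chi E')$. These are entire functions of $k$ with values in $L^2(\supp\nabla\chi)$. The scattered field is $E^s=\cG_B(k)f_k-\chi E^i$. By (F1), the function
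\[
A(k)=\int E^s\cdot g_k\,dx
\]
is holomorphic for ${\rm Im}\,k>0$ and continuous up to $(0,\infty)$.

\emph{Real $k$.} Choose a cutoff $\chi_0$ equal to $1$ near the ball, with $\chi=1$ near $\supp\chi_0$. The field $(1-\chi_0)E^s$ is the free outgoing field of the source $J=P((1-\chi_0)E^s)$. Therefore
\begin{equation}\label{far}
4\pi\,p'\cdot E_\infty(-v)=\int J\cdot E'=\int J\cdot\chi E'=A(k).
\end{equation}

\emph{The point $k=i$.} Here all fields are real and $P=\curl\curl+1$. So $\cG_Bf_k$ is the orthogonal projection of $\chi E^i$, in $H(\curl,\R^3)$, onto the fields that vanish on $B$. It follows that $\|E^s\|_{H(\curl)}\lesssim1$, and that $A(i)$ is the scalar product of $E^s$ and $\chi E'$ in $H(\curl)$. For $E'=E^i$ we get
\[
|A(i)|=\|E^s\|^2_{H(\curl)}\ge\int_B|E^i|^2\ge e^{-2r}\Vol B .
\]
Moreover, $A(i)$ is uniformly Lipschitz in $(v,p')$. Let $p'$ be the normalized projection of $p$ on $v^\perp$. For a small constant $c_1$ we then have
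\begin{equation}\label{low}
|A(i)|\gtrsim\Vol B\quad\text{and}\quad v\cdot v_0\ge0\qquad\text{whenever }|v-v_0|\le c_1\Vol B .
\end{equation}

\emph{A harmonic majorant.} Expand $f_k=\sum f^{(a)}k^a$ and $g_k=\sum g^{(b)}k^b$. For $\lambda\ge0$,
\[
\frac{2k}{\lambda-k^2}=\frac1{\sqrt\lambda-k}+\frac1{-\sqrt\lambda-k}.
\]
So by the spectral theorem $k\int\cG_B(k)f^{(a)}\cdot g^{(b)}\,dx$ is a combination, with coefficients $\pm1,\pm i$, of four functions
\[
h(k)=\int\frac{d\sigma(x)}{x-k},\qquad\sigma\ge0,\quad\|\sigma\|\le\|f^{(a)}\|\,\|g^{(b)}\| .
\]
Since ${\rm Im}\,h\ge0$, we have $|h|^{1/2}\le\sqrt2\,{\rm Re}\,(-ih)^{1/2}$. The right side is harmonic, and at $k=i$ it is at most $(2\|\sigma\|)^{1/2}$.

Let $\mathcal D$ be the half-disc $|k|<\max K+2$, ${\rm Im}\,k>0$. The norms of $f^{(a)}$ and $g^{(b)}$ decrease faster than any geometric progression, and $\int\chi E^i\cdot g_k\,dx$ is bounded in $\mathcal D$. Summing the majorants, we obtain a positive harmonic function $u$ in $\mathcal D$ with
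\[
|kA(k)|^{1/2}\le u(k),\qquad u(i)\lesssim1 .
\]

\emph{Conclusion.} The function $\log|kA|-2u$ is subharmonic and nonpositive in $\mathcal D$. At the points of $K$ its upper limit is at most $\log|kA(k)|$. Let $\omega$ be the harmonic measure of $\mathcal D$ at $i$. It has a bounded positive density on $K$, so $\omega_0=\omega(K)>0$. The maximum principle and Jensen's inequality give
\[
\log|A(i)|-2u(i)\le\int_K\log|kA|\,d\omega\le\frac{\omega_0}2\log\Bigl(\frac1{\omega_0}\int_K|kA|^2\,d\omega\Bigr).
\]
By (\ref{far}) and (\ref{low}),
\[
\int_K|E_\infty(-v)|^2\,dk\gtrsim(\Vol B)^{2/\omega_0}
\]
for all $v$ in a cap of radius $c_1\Vol B$. For the directions $-v$ the weight in D$_1$ is at least $1$. Integrating over the cap proves the theorem, with $N=2+2/\omega_0$.
\end{proof}

This completes the proof of Theorem \ref{t1}. We close with some questions.

\begin{enumerate}
\item Our construction gives no estimate for the number of grooves, or for the precision with which they must be cut. How must the complexity of an $\ve$-invisible body grow as $\ve\to0$, already for one frequency?

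\item Let $K$ be an interval of length $\delta$ about a fixed frequency. How fast does the least value of $\sup_KR$, among bodies of given size and volume, tend to zero with $\delta$?

\item Can a single body be almost invisible in all directions along a sequence of frequencies tending to infinity? Here Theorem \ref{t2} meets the obstructions of geometrical optics \cite{PR1,P2}.
\end{enumerate}

\end{document}
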